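\documentclass{article}
\usepackage{amsmath}
\title{Heavy charged leptons at electron-positron colliders:\\
an optimal signature that survives beam radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Single production of a heavy charged lepton $L$ is studied with initial state radiation and beamstrahlung, which remove most events from the usual peak in the recoil lepton energy. For $L\to eZ$ and $L\to eh$, the two lepton momenta and the boson rapidity restore the peak exactly, for any collinear energy losses. The complete tree amplitude for $e^+e^-\to e^+e^-h$ is obtained in closed form. Signal and background share one spinor structure, so at high energy and fixed mass resolution the most powerful search is a weight in a single angle. Its reach is derived analytically. With the efficiencies of recent simulations and an assumed $1\%$ mass resolution, the estimated reach in $\sin^2\theta$ improves by a factor of $1.3$ to $3$ for vector singlets, and by $5$ to $6$ for the charged member of a vector doublet.
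\end{abstract}

\section{Introduction}

Charged leptons with vector-like gauge couplings occur in many extensions of the Standard Model (SM), for instance in $E_6$ theories \cite{HEW}. If such a lepton mixes with the electron through an angle $\theta$, the reaction $e^+e^-\to e^\pm L^\mp$ gives access to masses $M$ almost as large as $\sqrt s$.

Present data leave much room for this search. ATLAS excludes electron-type singlets below $320$ GeV and doublets below $1220$ GeV \cite{ATL}. Precision measurements require $\sin\theta$ to be below about $0.02$ \cite{EW}.

Single production has been examined by several groups \cite{DJO,ALM,YUE,LM,GLM}. Almeida et al.\ \cite{ALM} showed that the fixed energy of the primary lepton, the one produced together with $L$, gives a clear signature without jet reconstruction. The strongest singlet projections known to us are those of Liu and Moretti \cite{LM}. They use the same signature, add the decay $L\to eh$, and leave initial state radiation and beamstrahlung for future work. Gao, Liu and Moretti \cite{GLM} include both effects for doublets at $3$ TeV, but impose only a lower threshold on the mass. In both cut flows $L\to eh$ is the most sensitive charged lepton channel at the luminosities considered below. All these analyses count events after cuts.

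Here we replace the recoil energy by a mass variable that is independent of the energy lost by either beam. We also determine what can be achieved with the leptons alone. We then find the ratio of signal to irreducible background in the Higgs channel at each point of phase space, which fixes the most powerful selection and its reach. No events have been simulated. Our numbers are evaluations of the formulas below, with detector performance as an input.

Section 2 fixes the couplings. Section 3 contains the cross sections, the distributions, the mass reconstruction and the comparison with earlier projections. Section 4 gives our conclusions.

\section{The models}

We consider one heavy charged lepton that mixes only with the electron, and set $m_e=0$. The mixing affects one chirality $\chi$. It is left-handed in the vector singlet model (VSM) and right-handed in the vector doublet model (VDM). The other chirality is called $\bar\chi$. In the VDM the neutral partner is taken to be degenerate with $L$.

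The field with SM quantum numbers is $\cos\theta\,e_\chi+\sin\theta\,L_\chi$. Its weak isospin $T_3$ differs by one half from that of the orthogonal combination. The mass term $M\sin\theta$ that joins it to $L_{\bar\chi}$ comes from the Higgs field and so carries a factor $1+h/v$. With $\xi=\sin\theta\cos\theta\simeq\sin\theta$, the interactions we need are
\begin{align}
{\cal L}={}&g_ZZ_\mu\Big[\sum_a g_a\,\bar e\gamma^\mu P_ae\mp\frac{\xi}{2}\,(\bar e\gamma^\mu P_\chi L+{\rm h.c.})\Big]\nonumber\\
&-\frac{\xi M}{v}\,h\,(\bar eP_{\bar\chi}L+{\rm h.c.})+\frac12\,g_Zm_Z\,hZ_\mu Z^\mu .
\label{lag}
\end{align}
The upper sign belongs to the VSM, $P_a$ are the chiral projectors, and $g_Z=2m_Z/v$. For numbers we take $v=246.2$ GeV, $m_h=125$ GeV, $g_{\rm left}=-0.269$ and $g_{\rm right}=0.231$.

Two standard spinor identities will be used. Let $J_i^\mu=\bar u(\ell_i')\gamma^\mu P_{a_i}u(\ell_i)$, with reversed momenta for antiparticles. First,
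\begin{equation}
|J_1\cdot J_2|^2=
\begin{cases}
16\,|\ell_1\cdot\ell_2|\,|\ell_1'\cdot\ell_2'|, & a_1=a_2,\\
16\,|\ell_1\cdot\ell_2'|\,|\ell_2\cdot\ell_1'|, & a_1\ne a_2.
\end{cases}
\label{cur}
\end{equation}
This also holds if one spinor is massive and its spin is summed. Second, for $a_1=a_2$ the Fierz sign from exchanging $\ell_1'$ and $\ell_2'$ cancels the Fermi sign. Scattering and annihilation diagrams then add with a common spinor factor.

\section{Results}

We begin with the decay widths and the production rate. With $r_X=m_X^2/M^2$, the widths are \cite{KM}
\begin{equation}
\Gamma_h=\frac{\xi^2M^3}{32\pi v^2}(1-r_h)^2,\qquad
\Gamma_Z=\frac{\xi^2M^3}{32\pi v^2}(1-r_Z)^2(1+2r_Z).
\label{wid}
\end{equation}
In the VSM, $\Gamma_W$ is twice $\Gamma_Z$ with $r_Z\to r_W$. In the VDM it vanishes. The branching ratio $B_h=\Gamma_h/\Gamma$ therefore tends to $1/4$ and $1/2$ respectively.

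Let the colliding $e^-$ and $e^+$ have momenta $p_1,p_2$ along the beam axis, with fractions $x_1,x_2\le1$ of the nominal energy. For $L^-$ production, let $p$ be the momentum of the primary positron, and define
\[
\tau=x_1x_2,\quad \hat s=\tau s,\quad \Lambda=\hat s-M^2,\quad Q^2=2p_2\cdot p,\quad D=m_Z^2+Q^2 .
\]
Then $2p_1\cdot p=\Lambda-Q^2$. For $L^+$ the roles of the beams are exchanged. Let $w_i$ be the fraction of beam $i$ that belongs to the field $e_\chi$, and put
\[
A_1=[w_1(1-w_2)+w_2(1-w_1)]\,g_{\bar\chi}^2,\qquad A_2=2w_1w_2\,g_\chi^2 .
\]
Equations (\ref{lag}) and (\ref{cur}) give the known $Z$ exchange cross section \cite{DJO}. Summed over both charges it reads
\begin{equation}
\frac{d\sigma}{dQ^2}=\xi^2\sigma_0\,\frac{\Lambda}{\hat s}\,\frac{m_Z^2}{D^2}
\left[A_1+A_2\Big(1-\frac{Q^2}{\Lambda}\Big)\Big(1-\frac{Q^2}{\hat s}\Big)\Big(1-\frac{D}{\hat s-m_Z^2}\Big)^2\right],
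\label{dsig}
\end{equation}
where $\sigma_0=m_Z^2/(\pi v^4)=280$ pb. We have omitted the small positive contribution of helicity states that can only annihilate.

We need a form of this rate that holds for any beam spectrum. As in \cite{ALM}, the primary lepton is accepted for $|\cos\vartheta|<0.995$, that is, for $t_0<\tan^2(\vartheta/2)<1/t_0$ with $t_0=0.0025$. Measured from its own beam,
\[
\tan^2\frac{\vartheta}{2}=\frac{x_1Q^2}{x_2(\Lambda-Q^2)},\qquad
\frac{x_2\Lambda}{x_1}\le x_2(x_2s-M^2)\le s-M^2 .
\]
The forward cut is thus passed whenever $D\ge D_0\equiv m_Z^2+t_0(s-M^2)$.

Define $1/\Omega=1/\Lambda+3/(\hat s-m_Z^2)$ and keep only $D\le\Omega$. In this range $Q^2/(\Lambda-Q^2)\le\min(\Lambda/m_Z^2,\hat s/3\Lambda)$. Since $x_1/x_2\le s/M^2$, the backward cut is passed at all the points we consider. The inequality $\prod(1-b_i)\ge1-\sum b_i$, valid for $0\le b_i\le1$, shows that the coefficient of $A_2$ is at least $1-D/\Omega$. Integration from $D_0$ to $\Omega$ gives
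\begin{equation}
\sigma\ge\xi^2\sigma_0\frac{m_Z^2}{D_0}\frac{\Lambda}{\hat s}\,\Phi\Big(\frac{D_0}{\Omega}\Big),\qquad
\Phi(t)=A_1(1-t)+A_2(1-t+t\ln t),
\label{sig}
\end{equation}
with $\Phi=0$ for $t>1$.

The function $\Phi$ is convex and nonincreasing. We may therefore replace $\hat s$ by $s$ in the prefactor and by $M^2$ in the second term of $1/\Omega$. What remains is proportional to $\Lambda\,\Phi(D_0/\Lambda+{\rm const})$, which is convex in $\Lambda$. Let $f$ be the fraction of the luminosity above threshold and $\bar\Lambda$ the mean of $\Lambda$ over that fraction. Jensen's inequality gives, for the spectrum average,
\begin{equation}
\bar\sigma\ge\xi^2\sigma_0\frac{m_Z^2}{D_0}\,\frac{f\bar\Lambda}{s}\,
\Phi\Big(\frac{D_0}{\bar\Lambda}+\frac{3D_0}{M^2-m_Z^2}\Big).
\label{sigbar}
\end{equation}

As a check, take unpolarized beams, $\xi=17.4\,{\rm GeV}/M$ and the lepton acceptance $t_0=e^{-5}$ of \cite{LM}. At $(\sqrt s,M)=(1,0.5)$, $(1,0.9)$, $(1.5,1.0)$ and $(1.5,1.4)$ TeV, Eq.~(\ref{sig}) gives $8.4$, $0.87$, $1.32$ and $0.25$ fb. The values quoted there are $8.9$, $0.9$, $1.36$ and $0.26$ fb. Equation (\ref{sigbar}) is less tight far above threshold. With the spectrum adopted below, it gives $0.24$ fb at $(3,1.3)$ TeV for the polarized beams of \cite{GLM}, where $0.47$ fb is found.

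We now compute the full process $e^-(p_1)\,e^+(p_2)\to e^-(k)\,e^+(p)\,h(q)$. The four leptons can be joined into two lines in two ways:
\[
\text{scattering: } (p_1\to k),\,(-p\to-p_2);\qquad
\text{annihilation: } (p_1\to-p_2),\,(-p\to k).
\]
The $eeh$, $eL\gamma$ and tree level Higgs-photon vertices are absent, so the lines are connected by a $Z$. The Higgs boson is emitted either from this $Z$ or from one line, with an internal $L$ before or after the $Z$ vertex. This makes ten diagrams. Each $Z$ propagator ends on at least one conserved current and reduces to its $g_{\mu\nu}$ term.

The essential point is that only the mass term of the $L$ propagator survives:
\begin{equation}
P_{\bar\chi}(\gamma\cdot\ell+M)\gamma^\mu P_\chi=\gamma^\mu P_\chi(\gamma\cdot\ell+M)P_\chi=M\gamma^\mu P_\chi .
\end{equation}
A line that contains $L$ thus has the same current as a line in SM $ZZ$ fusion or Higgsstrahlung \cite{FUS}. For a line $\ell\to\ell'$ of chirality $a$, define $d=m_Z^2-(\ell-\ell')^2$ and
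\begin{equation}
R=\mp\,\delta_{a\chi}\,\frac{\xi^2M^2}{4m_Z^2}\left[\frac1{M^2-(\ell'+q)^2}+\frac1{M^2-(\ell-q)^2}\right].
\end{equation}
Widths are understood in resonant denominators. The five diagrams of one pairing add up to $g_Z^3m_Z\,(J_1\cdot J_2)\,F_{ab}$, where
\begin{equation}
F_{ab}=\frac{g_ag_b}{d_1d_2}+\frac{R_1g_b}{d_2}+\frac{g_aR_2}{d_1}.
\end{equation}
By Eq.~(\ref{cur}), the nonzero helicity amplitudes squared are $16g_Z^6m_Z^2$ times
\begin{equation}
\begin{gathered}
(p_1\cdot p_2)(k\cdot p)\,|F^{\rm sc}_{a\bar a}|^2,\qquad
(p_1\cdot k)(p_2\cdot p)\,|F^{\rm an}_{a\bar a}|^2,\\
(p_1\cdot p)(p_2\cdot k)\,|F^{\rm sc}_{aa}+F^{\rm an}_{aa}|^2 .
\end{gathered}
\label{amp}
\end{equation}
This is the complete tree level result, including spin correlations, interference and off-shell effects.

The consequence is simplest for beams of equal helicity with $a=\chi$, where only the first expression occurs. With $T=2p_1\cdot k$,
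\begin{equation}
\frac{d\sigma}{d\sigma|_{R=0}}=\Big|1+\frac{(m_Z^2+T)\,R_1}{g_\chi}\Big|^2 .
\label{ratio}
\end{equation}
Put $M_*^2=(k+q)^2$ and integrate over a window $|M_*-M|<\delta\cdot M$, with $\Gamma/M\ll\delta\ll1$. The interference with the pole is odd in $M_*^2-M^2$ and cancels. The nonresonant part of $R_1$ changes the background at relative order $\xi^2M^2/m_Z^2$, which we neglect. By Eq.~(\ref{wid}), the pole gives
\begin{equation}
\int|R_1|^2\,dM_*^2=\frac{\xi^4M^4}{16m_Z^4}\,\frac{\pi}{M\Gamma}=\frac{2\pi^2v^2B_h\,\xi^2}{m_Z^4(1-r_h)^2}.
\label{pole}
\end{equation}
The ratio of signal to background in the window is therefore a constant times $(m_Z^2+T)^2$. At fixed $T$ it does not depend on the collision energy, the production angle or the Higgs decay.

For general polarization we expand in $m_Z^2/\Lambda$ and $m_Z^2/M^2$, after vetoing lepton pairs near the $Z$ mass. The factor $1/D^2$ confines the events to $Q^2\sim m_Z^2$. The annihilation amplitudes are then power suppressed, and $p\simeq(\Lambda/\hat s)\,p_2$.

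Let $z=(1-\cos\vartheta_*)/2$, where $\vartheta_*$ is the angle between $k$ and $p_1$ in the $L$ rest frame. Phase space is flat in $z$, and
\[
T=(M^2+Q^2)(1-r_h)\,z,\qquad 2k\cdot p\simeq\Lambda(1-r_h)(1-z).
\]
The two scattering spinor factors in Eq.~(\ref{amp}) become equal, so for all four beam helicity states
\begin{equation}
|{\cal M}_{ab}|^2\simeq4g_Z^6m_Z^2\,\hat s\Lambda\,(1-r_h)(1-z)\,\frac{g_b^2}{D^2}\,
\Big|\frac{g_a}{m_Z^2+T}+R_1\Big|^2 .
\label{lead}
\end{equation}
Corrections linear in the transverse momentum of $p$ vanish in the azimuthal average. The rest are of relative order $t\ln(1/t)$, where $t$ is the argument of $\Phi$. This quantity is at most $0.22$ in Table 1.

We now insert Eq.~(\ref{pole}) and divide by the window width $4\delta\cdot M^2$. We replace $m_Z^2+T$ by its lower bound $M^2(1-r_h)z$. With $c_i=w_ig_\chi^2+(1-w_i)g_{\bar\chi}^2$, the signal for the two charges is proportional to $w_1c_2+w_2c_1$, and the background to $2c_1c_2$. The event distributions obey
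\begin{equation}
dS=2S\,(1-z)\,dz,\qquad \rho(z)\equiv\frac{dS}{dB}=\frac{\xi^2}{\xi_0^2}\,z^2,
\label{rho}
\end{equation}
\begin{equation}
\xi_0^2=\frac{4\,\delta\,m_Z^4}{\pi^2\epsilon_w\,v^2M^2B_h}\Big(\frac{w_1}{c_1}+\frac{w_2}{c_2}\Big)^{-1}.
\label{xi0}
\end{equation}
Here $\epsilon_w$ is the fraction of the peak that stays in the window after detector smearing. The beam spectrum cancels in $\rho$. Acceptances and identification efficiencies cancel too, because the two processes have the same final particles with the same momenta.

The likelihood ratio between Poisson processes with intensities $dS+dB$ and $dB$ is $e^{-S}\prod_i(1+\rho_i)$. By the Neyman-Pearson lemma, $\sum_i\ln(1+\rho_i)$ is the most powerful statistic, as in the method of optimal observables \cite{OPT}. Equation (\ref{lead}) shows that for each charge it depends only on $M_*$ and $z$. At leading power, a multivariate analysis can do better against this background only by measuring these two quantities more precisely.

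The gain over the usual cut on the transverse momentum of the decay lepton follows directly. Such a cut selects $z_0<z<1-z_0$, and gives
\begin{equation}
S_{\rm cut}=S(1-2z_0),\qquad
B_{\rm cut}=2S\,\frac{\xi_0^2}{\xi^2}\left[\frac{1-2z_0}{z_0(1-z_0)}-\ln\frac{1-z_0}{z_0}\right].
\label{cut}
\end{equation}
For large samples, $S_{\rm cut}^2/B_{\rm cut}$ is to be compared with $\int\rho\,dS=S\xi^2/(6\xi_0^2)$. The cuts of \cite{LM} have $z_0$ between $0.09$ and $0.12$. Relative to them, the weighting is worth a factor of $3$ to $4$ in luminosity.

It remains to measure $M_*$ and $z$ without knowing $x_1$ and $x_2$. The signature of \cite{ALM,LM} is a peak in $M_{\rm rec}^2=s-2\sqrt s\,E_p$. Write $k^\pm=k^0\pm k^3$, and likewise for other momenta, with the third axis along $p_1$. Since $x_1,x_2\ge\tau$,
\begin{equation}
M^2=\tau s-\sqrt s\,(x_1p^-+x_2p^+)\le\tau M_{\rm rec}^2 .
\label{rec}
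\end{equation}
A window $M_{\rm rec}<M+\Delta$ therefore loses every signal event with $\sqrt\tau<M/(M+\Delta)$.

Collinear radiation does preserve transverse momentum. For $L\to eX$, with $X=Z$ or $h$, the leptons fix $\vec q_T=-\vec k_T-\vec p_T$ and $m_T^2=m_X^2+q_T^2$. Only the rapidity $y$ of $X$ is left, and $q^\pm=m_Te^{\pm y}$. Hence
\begin{equation}
\begin{gathered}
M_*^2(y)=m_X^2+2k_Tm_T\cosh(y-y_k)+2\vec k_T\cdot(\vec k_T+\vec p_T),\\
(1-r_X)\,z=\frac{p_1\cdot k}{p_1\cdot(k+q)}=\frac{k^-}{k^-+m_Te^{-y}} .
\end{gathered}
\label{mass}
\end{equation}
These relations hold for all $x_1,x_2$. The hadrons enter only through $y$, which is unchanged by a common rescaling of their energies. Transverse balance has been used in this spirit to measure the Higgs mass \cite{TIAN}, and a known boson mass has been used to sharpen recoil variables \cite{GU}.

If $k_T\ge p_T$, the last term of $M_*^2$ is nonnegative. Then $|\partial M_*^2/\partial y|\le M_*^2$, so that
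\begin{equation}
\big|\ln[M_*(y')/M_*(y)]\big|\le\tfrac12\,|y'-y| .
\label{lip}
\end{equation}
For $k_T\gg p_T,m_X$ one has $M_*\simeq2k_T\cosh[(y-y_k)/2]$. The relative mass resolution is then close to that of the decay lepton energy, provided $y$ is known to about $0.01$. The relative error on the primary lepton energy is suppressed by $p_T/2k_T$, so a forward calorimeter is sufficient to measure it.

Much of the peak can be recovered with no hadronic information at all. Momentum conservation gives $q^+=x_1\sqrt s-k^+-p^+$ and $q^-=x_2\sqrt s-k^--p^-$. The conditions $x_1,x_2\le1$ are therefore equivalent to $y_2\le y\le y_1$, where
\begin{equation}
y_1=\ln\frac{\sqrt s-k^+-p^+}{m_T},\qquad y_2=-\ln\frac{\sqrt s-k^--p^-}{m_T}.
\end{equation}
The purely leptonic quantity $M_*(y_i)$ equals $M$ whenever beam $i$ has kept its energy, whatever the other beam has lost. This is a leptonic counterpart of the one-photon hypothesis of kinematic fits \cite{BLL}. For $k_T\ge p_T$, Eq.~(\ref{lip}) bounds the error in $\ln M_*(y_1)$ by $\frac12\ln[1+(1-x_1)\sqrt s/q^+]$, and similarly for $y_2$.

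As an illustration, suppose that each beam independently keeps its energy with probability $\pi_0$. The recoil mass is correct in a fraction $\pi_0^2$ of the collisions. One of the two values $M_*(y_i)$ is correct in a fraction $1-(1-\pi_0)^2$. A fraction of $30\%$ thus becomes $80\%$.

No function of the lepton momenta can be exact when both beams radiate. Every $y$ between $y_2$ and $y_1$ is compatible with the same two leptons, and $M_*^2(y)$ is strictly convex, so it is not constant. One further measured number is thus necessary, and Eq.~(\ref{mass}) shows that one is sufficient.

We now combine Eqs.~(\ref{sigbar}), (\ref{rho}) and (\ref{mass}). References \cite{LM,GLM} use the asymptotic exclusion significance ${\cal Z}^2=2[S-B\ln(1+S/B)]$ \cite{COW}. Summed over bins of $z$, it becomes
\[
{\cal Z}^2=2\int\phi(\rho)\,dS,\qquad \phi(\rho)=1-\frac{\ln(1+\rho)}{\rho}.
\]
The two integrals needed are
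\begin{gather*}
\int_0^1\frac{\ln(1+\alpha z^2)}{z^2}\,dz=2\sqrt\alpha\arctan\sqrt\alpha-\ln(1+\alpha),\\
\int_0^1\frac{\ln(1+\alpha z^2)}{z}\,dz=-\frac12{\rm Li}_2(-\alpha).
\end{gather*}
Write $S=n\xi^2={\cal L}_{\rm int}\,\epsilon\,\epsilon_wB_h\bar\sigma$. The efficiency $\epsilon$ includes the Higgs branching ratio and is taken to be independent of $z$. Then
\begin{equation}
\begin{gathered}
{\cal Z}^2=2n\,\xi_0^2\,K(\xi^2/\xi_0^2),\\
K(\alpha)=\alpha-4\sqrt\alpha\arctan\sqrt\alpha+2\ln(1+\alpha)-{\rm Li}_2(-\alpha).
\end{gathered}
\label{reach}
\end{equation}
For reference, $K=0.230$, $0.732$, $3.00$, $8.01$, $20.1$ and $62.6$ at $\alpha=2$, $4$, $10$, $20$, $40$ and $100$.

Table 1 gives the solutions of ${\cal Z}=2$. At $1$ and $1.5$ TeV we take $8$ and $2.5$ ab$^{-1}$, with $(w_1,w_2)=(0.9,0.65)$ as in \cite{LM}. At $3$ TeV we take $5$ ab$^{-1}$ and $(0.9,0.5)$ as in \cite{GLM}. We assume a Gaussian resolution of $1\%$ on $M_*$, and choose $\delta=0.02$, so that $\epsilon_w=0.95$.

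For the combined beam spectrum we use the model ${\rm Prob}(1-\tau<u)=u^\beta$. It gives $f=(1-M^2/s)^\beta$ and $\bar\Lambda=(s-M^2)/(1+\beta)$. We take $\beta=0.3$ at the two lower energies and $\beta=0.4$ at $3$ TeV. These values leave $31\%$ and $21\%$ of the luminosity within $1\%$ of the nominal energy.

For a comparison at equal detector performance, we infer $\epsilon$ from the published yields. We divide the final signal by $(1-2z_0)B_h$ times the published polarized cross section. For \cite{LM} this gives $0.16$ at $900$ GeV and $0.18$ at $1400$ GeV. For \cite{GLM} it gives $0.07$ at $1300$ GeV. We use $0.16$ at the two lower energies and $0.07$ at $3$ TeV. The last column of the table uses $\epsilon=0.4$. This corresponds to $h\to b\bar b$ with the $70\%$ efficiency reported for $ZZ$ fusion at $1$ TeV in \cite{ILD}.

\begin{table}[ht]
\centering\small
\caption{Estimated $2\sigma$ exclusion reach in $\sin^2\theta$ for $L\to eh$. The reaches and $\xi_0^2$ are in units of $10^{-6}$, and $\sqrt s$ and $M$ are in TeV. The columns $\bar\sigma/\xi^2$ and $\xi_0^2$ refer to the case with radiation. Without radiation we use Eq.~(\ref{sig}), the $\pm20$ GeV window of \cite{LM} and $\epsilon_w=1$.}
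\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
 & & & $\bar\sigma/\xi^2$ & & \multicolumn{2}{c|}{No radiation} & \multicolumn{3}{c|}{With radiation}\\ \cline{6-10}
Model & $\sqrt s$ & $M$ & (pb) & $\xi_0^2$ & earlier & here & earlier & here & $\epsilon=0.4$\\ \hline
VSM & 1 & 0.8 & 4.1 & 2.8 & 13 & 6.9 & 21--32 & 9.8 & 5.7\\
VSM & 1 & 0.9 & 1.8 & 2.2 & 12 & 8.8 & 20--30 & 15 & 8.4\\
VSM & 1.5 & 1.3 & 2.7 & 1.0 & 16 & 11 & 33--45 & 20 & 10\\
VSM & 1.5 & 1.4 & 1.2 & 0.89 & 22 & 16 & 45--64 & 36 & 18\\
VSM & 3 & 2.5 & 1.8 & 0.30 & & & & 23 & 5.9\\ \hline
VDM & 3 & 1.3 & 3.4 & 0.48 & & & 59 & 9.1 & 2.8\\
VDM & 3 & 2.5 & 1.7 & 0.13 & & & 57 & 12 & 3.0\\ \hline
\end{tabular}
\end{table}

The earlier reaches are computed at the same luminosities from the published cut flows, which refer to $\xi=17.4\,{\rm GeV}/M$. Table III of \cite{LM} gives signals of $76$, $46$, $21$ and $15$ ab over backgrounds of $7$, $3.2$, $1$ and $1.5$ ab. Table II of \cite{GLM}, which includes radiation, gives signals of $10$ and $2.8$ ab over $11.6$ ab.

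The singlet ranges are our extrapolation of \cite{LM} to radiating beams. By Eq.~(\ref{rec}), its recoil window can use at most $40\%$, $39\%$, $35\%$ and $34\%$ of the luminosity, and we scale its signal by these factors. The lower end of each range scales the background in the same way. The upper end leaves the background unchanged.

At equal efficiency the gain with radiation is $1.3$ to $3$ for singlets and $5$ to $6$ for doublets. It comes from the restored mass peak, the angular weight and the wider acceptance for the primary lepton. With $\epsilon=0.4$ the gain is $2.4$ to $5.6$ for singlets and about $20$ for doublets. In the VDM the search for the neutral partner remains the stronger probe of $\theta$, since it reaches $\sin^2\theta\simeq3\times10^{-6}$ at $1.3$ TeV with only $1$ ab$^{-1}$ \cite{GLM}. Our improvement there concerns the charged lepton itself.

We can also return to the benchmark of \cite{ALM}: $\sqrt s=500$ GeV, $M=300$ GeV, $\sin^2\theta=0.005$, $100$ fb$^{-1}$ and a $\pm2$ GeV window in the lepton energy. For unpolarized beams without radiation and $\epsilon=0.4$, we find $S=270$ and $\xi_0^2=1.9\times10^{-5}$. The weighted $S/\sqrt B$ is about $110$, against $30$ and $31$ in the two channels used there. Power corrections are larger at this energy.

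We have not calculated backgrounds that contain no Higgs boson. Their size can be judged from the simulations. Applied to the four signal yields of \cite{LM}, Eq.~(\ref{cut}) predicts irreducible backgrounds of $7.5$, $5.5$, $1.4$ and $1.1$ ab. These are comparable to the simulated totals quoted above. Even if those totals were entirely additional, the background would grow by a factor of at most $2.4$ in that selection.

The effect of such a factor is limited. The function $\phi(\rho)=\int_0^1u\rho\,du/(1+u\rho)$ is concave and vanishes at zero, so $\sqrt\kappa\,\phi(\rho/\sqrt\kappa)\ge\phi(\rho)$ for $\kappa\ge1$. If the background density grows by at most $\kappa$, the excluded $\sin^2\theta$ therefore grows by at most $\sqrt\kappa$. The same holds if the mass window has to be widened by a factor $\kappa$.

\section{Conclusions}

The leptonic signature of a singly produced heavy charged lepton can be made insensitive to collinear beam radiation. The recoil energy requires both beams to keep their energy. The two lepton momenta determine the mass, up to a twofold choice, if either beam does so. With the boson rapidity they determine it in every event, and this extra measurement cannot be avoided.

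In the Higgs channel the signal and the irreducible background have the same spinor structure. At leading power their ratio is a known constant times $z^2$, for any beam spectrum. This identifies the most powerful search at a given mass resolution and gives its reach in the closed form (\ref{reach}).

The amplitudes (\ref{amp}), the rate bound (\ref{sigbar}) and the kinematic relations hold at tree level with collinear radiation, without a high energy expansion. The reaches in Table 1 are estimates. They rely on the leading power expansion, a model spectrum, asymptotic statistics and the stated detector inputs. They improve on the earlier charged lepton projections at every point compared. The smallest singlet gains, close to threshold, are comparable to these uncertainties and should be tested with a full detector simulation.

\end{document}
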